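\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title{World-Spinor Superbranes in a Generic Curved Target Space:\\
Wess--Zumino Terms and $\kappa$-Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Infinite-component world spinors have been proposed as a way to embed a
Green--Schwarz $p$-brane into a generic curved target space. We determine what
they can achieve for $1\le p\le D-2$. In any superspace, one $\kappa$-symmetry
that squares to a reparametrization bounds the rank of the fermion kinetic
form, in directions orthogonal to that square, by $2(D-p-1)$. The bound is
sharp and assumes no spinor representation. For world spinors we prove that
every Wess--Zumino term of Green--Schwarz type is trivial, and that every
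$\kappa$-symmetry has vanishing square. For $p\geq2$ the second statement holds
with an arbitrary Wess--Zumino form. What remains possible is realized: we
construct a generally covariant world-spinor action that is supersymmetric in
flat space and has an exact local fermionic symmetry in every metric.
\end{abstract}

\section{Introduction}

If strings and branes are to describe gravity, one has to know in which
spacetimes they can be defined. A bosonic brane accepts any metric. A
Green--Schwarz brane \cite{GS} also needs a Wess--Zumino term and a local
fermionic $\kappa$-symmetry, which turns target space supersymmetry into world
volume supersymmetry. These requirements restrict the dimensions $(p,D)$ to
the brane scan \cite{scan}, and they constrain the background. The constraints
can be mild: for the membrane in $D=4$ they are those of an off-shell
supergravity \cite{OW}. In ten and eleven dimensions, however, they imply field
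equations \cite{onshell}.

Ne'eman and \v{S}ija\v{c}ki proposed to reach a generic curving by taking the
odd coordinates to be world spinors \cite{NS}. These carry spinorial
representations of the double covering $\overline{SL}(D,R)$, all of which are
infinite-dimensional \cite{NS2}. Using a vector operator that generalizes the
gamma-matrices \cite{vector}, \v{S}ija\v{c}ki \cite{source} wrote down a
world-spinor $p$-brane action for a generic metric. That action has no
Wess--Zumino term, and its $\kappa$-symmetry was not examined. To our knowledge
it has remained open whether the two can be supplied. The classifications of
superbranes, from \cite{scan} to the recent \cite{GSS}, start from
finite-dimensional Clifford modules. The models with infinitely many
supersymmetries in \cite{Nishino} are space-filling.

In this paper we settle the question for all spinorial representations and all
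target metrics. Theorem~1 bounds the number of fermions that a
$\kappa$-symmetry allows. Theorem~2 classifies the world-spinor Wess--Zumino
terms, to all orders in the odd coordinates, and shows that the world-spinor
brane scan is empty. Theorem~3, the main result, shows that a world-spinor
brane has no $\kappa$-symmetry that squares to a reparametrization. Thus the
action of \cite{source} cannot be completed to a Green--Schwarz superbrane.
Theorem~4 improves that action as far as Theorem~3 permits, by giving a model
with a local fermionic symmetry of vanishing square in every metric.

Theorem~1 is a representation-free form of the familiar Bose--Fermi matching
\cite{scan,Duff}. The proof of Theorem~2 uses three known ideas: the filtration
of superforms by the number of even legs \cite{BH}, the identification of the
leading differential with a Koszul differential (see \cite{ESW}), and the
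principle that quadrics of large rank form a regular sequence \cite{strength}.
We prove directly the case of this principle that is needed.

\section{Superbrane action in a curved superspace}

Throughout, $D\geq3$ and $1\le p\le D-2$. The even coordinates $x^m$ carry a
metric $g_{mn}(x)$ of signature $(-+\cdots+)$. We write $V$ for the tangent
space and $w^\flat$ for the covector dual to $w\in V$.

The odd coordinates $\Theta$ take values in a real vector space $S$ of any
dimension; a complex spinor and its conjugate count as one real vector. We give
$S$ a Hausdorff locally convex topology and take all multilinear forms to be
continuous. This covers Hilbert spaces, spaces of smooth vectors, and arbitrary
infinite matrices on the finite linear combinations of a countable basis.

Functions and forms on superspace are smooth in $x$, polynomial in $d\Theta$,
and formal series in $\Theta$. There are no fermionic background fields, so the
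data below are even under $\Theta\to-\Theta$. Grassmann factors are taken out of
a multilinear form in the order in which they appear. A symmetric form then
changes sign when two anticommuting arguments are exchanged, while $d\Theta$ is
a commuting variable.

The action is
\begin{equation}\label{action}
I=-\int d^{p+1}\xi\,\sqrt{-h}+\int B,\qquad
h_{ij}=g_{mn}(X)\Pi^m_i\Pi^n_j,\quad h=\det h_{ij}.
\end{equation}
Here $B$ is any $(p+1)$-form on superspace, and $\Pi_i^m$ is the pull-back of
the even supervielbein
\begin{equation}\label{Pi}
\Pi^m=dx^m+\Gamma^m(\Theta,d\Theta)+O(\Theta^2)\,dx+O(\Theta^3)\,d\Theta .
\end{equation}
The $\Gamma^m$ are symmetric bilinear forms on $S$, which may depend on $x$.
This involves no loss of generality. An antisymmetric part is removed by a shift
of $x$ quadratic in $\Theta$, and a $\Theta$-dependence of the metric is
absorbed in $\Pi$. Connection terms belong to $O(\Theta^2)dx$. Eliminating the
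world volume metric from the world-spinor action of \cite{source} gives
(\ref{action}) with $B=0$, up to the tension.

We put $\Gamma(u)=u_m\Gamma^m$ for a covector $u$. The rank of a symmetric form
is the codimension of its kernel, and it is subadditive. We shall use the
following fact repeatedly.
\begin{itemize}
\item[(R)] A symmetric form that vanishes on $S'\times S'$, where $S'$ has
codimension $c$, has rank at most $2c$.
\end{itemize}
Indeed, its kernel contains all vectors of $S'$ that are orthogonal to a fixed
complement of $S'$.

Let $H=dB$, and let
$\frac1{p!}C_{m_1\dots m_p}(d\Theta,d\Theta)\,dx^{m_1}\cdots dx^{m_p}$ be its
component with two odd legs at $\Theta=0$. Let $B_2$ be the part of $B$
quadratic in $(\Theta,d\Theta)$. By Cartan's formula, $B_2$ equals
$\frac12\iota_E\,dB_2$ up to an exact form, where $E$ is the Euler vector field
of $\Theta$. Up to a total derivative, the Lagrangian is therefore
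\begin{align}
L&=L_0+M^i(\Theta,\partial_i\Theta)+N(\Theta,\Theta)+O(\Theta^4),\label{L}\\
M^i&=-\sqrt{-h}\,h^{ij}\,\Gamma\big((\partial_jX)^\flat\big)
+\frac1{p!}\epsilon^{ij_1\dots j_p}
C(\partial_{j_1}X,\dots,\partial_{j_p}X).\label{M}
\end{align}
The coefficients $L_0$, $M^i$ and $N$ depend on $X$ and $\partial X$ only.

Let $W$ be the oriented timelike plane spanned by the $\Pi_i$. At $\Theta=0$,
take $w\in W$ and $k_i=g(w,\partial_iX)$. The kinetic form in the direction $w$
is
\begin{equation}\label{MW}
M_W(w)=\frac{k_iM^i}{\sqrt{-h}}=-\Gamma(w^\flat)+C(*w),
\end{equation}
where the $p$-vector $*w$ is the Hodge dual of $w$ within $W$.

By a \emph{$\kappa$-symmetry} we mean an invariance of (\ref{action}) of the
form
\begin{equation}\label{kappa}
\delta\Theta=\kappa(\xi)\,\zeta(X,\Theta,W),\qquad \iota_\delta\Pi^m=0 .
\end{equation}
Here $\kappa$ is an arbitrary anticommuting function. The function $\zeta$ is
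smooth, $S$-valued and even in $\Theta$, and it need only be defined on an open
set of pairs $(x,W)$. The \emph{square} of the symmetry is the vector
\[
v^m(x,W)=\Gamma^m(\zeta,\zeta)\big|_{\Theta=0},
\]
and we call the symmetry \emph{degenerate} where $v=0$.

The usual transformations have $\zeta=\mathcal P_Ws$, where $s\in S$ and
$\mathcal P_W$ is the Green--Schwarz projector. They are nondegenerate whenever
$\zeta\ne0$, because $\Gamma^0$ is definite. We assume neither a projector, nor
positivity, nor that half of the components can be gauged away.

\section{Curved space embedding and the number of spinor components}

\subsection{Finite-component spinors}

We first show that a single nondegenerate $\kappa$-symmetry limits the number
of fermions, whatever the size of $S$.

\begin{theorem}
Let $S$, $\Pi$ and $B$ be arbitrary, and let $\zeta$ be a $\kappa$-symmetry. At
$\Theta=0$ and at every $(x,W)$ the following hold.
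\begin{itemize}
\item[(a)] $M^i(\zeta,\cdot)=0$ for all $i$.
\item[(b)] The square $v$ lies in $W$.
\item[(c)] If $v\ne0$, then for every $w\in W$ orthogonal to $v$,
\begin{equation}\label{bound}
\rank M_W(w)\le 2(D-p-1).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mathcal E_m$ and $\mathcal F$ be the Euler--Lagrange expressions of $X^m$
and $\Theta$. Suppose a symmetry is proportional to an arbitrary function and
contains none of its derivatives. Then it satisfies the Noether identity
\begin{equation}\label{Noether}
\mathcal E_m\,\delta X^m+\mathcal F(\delta\Theta)=0
\end{equation}
for all field configurations. We use this identity order by order in $\Theta$.
In the displayed formulas of this proof, dots stand for terms linear in the
undifferentiated $\Theta$, and for terms of higher order in
$(\Theta,\partial\Theta)$.

From (\ref{L}), (\ref{Pi}) and (\ref{kappa}),
\[
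\mathcal F(\delta\Theta)=2M^i(\delta\Theta,\partial_i\Theta)+\dots,\qquad
\delta X^m=-\Gamma^m(\Theta,\kappa\zeta)+O(\Theta^3).
\]
At first order, the coefficient of $\partial_i\Theta$ in (\ref{Noether}) gives
(a).

Since $\iota_\delta\Pi=0$, Cartan's formula gives
$\delta\Pi=\iota_\delta\,d\Pi$. This contains no derivative of $\kappa$, and
\[
\delta\Pi^m_i=2\kappa\,\Gamma^m(\zeta,\partial_i\Theta)+\dots
\]
Take two copies of (\ref{kappa}), with parameters $\kappa_1$ and $\kappa_2$.
Their commutator is a symmetry proportional to the undifferentiated product
$\kappa_1\kappa_2$. With $\zeta^i_m=\partial\zeta/\partial\Pi^m_i$ at
$\Theta=0$, it reads
\begin{align}
[\delta_1,\delta_2]X^m&=-2\kappa_1\kappa_2\,v^m+O(\Theta^2),\label{cX}\\
[\delta_1,\delta_2]\Theta&=-4\kappa_1\kappa_2\,
\Gamma^m(\zeta,\partial_i\Theta)\,\zeta^i_m+\dots\label{cT}
\end{align}
The quadratic terms in (\ref{cX}) contain at most one factor of
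$\partial\Theta$. Indeed, $\delta X$ is $\kappa$ times a function of
$(X,\Theta,\Pi_i)$ that vanishes at $\Theta=0$, and $\partial\Theta$ enters
$\Pi_i$ only through terms that also contain $\Theta$.

At order zero, (\ref{Noether}) for the commutator says that
$\mathcal E_mv^m=0$. At this order the only second derivatives in
$\mathcal E_m$ occur in the normal projection of
$\sqrt{-h}\,h^{ij}\partial_i\partial_jX$. At fixed $X$ and $\partial X$ this
is an arbitrary normal vector. Hence $v=v^i\partial_iX$, which is (b).

Now add to the commutator the reparametrization with parameter
$2\kappa_1\kappa_2v^i$. The resulting symmetry $\delta'$ has
$\delta'X=O(\Theta^2)$, again with at most one $\partial\Theta$ at quadratic
order, and
\[
\delta'\Theta=2\kappa_1\kappa_2\,A^j\partial_j\Theta+\dots,\qquad
A^js=v^js-2\,\Gamma^m(\zeta,s)\,\zeta^j_m .
\]
Consider the second-order terms of (\ref{Noether}) for $\delta'$ in which both
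fermions are differentiated. They come from $\mathcal F$ alone, so
\[
M^i(A^j\partial_j\Theta,\partial_i\Theta)=0 .
\]
Put $\partial_i\Theta=\theta\,k_is+\theta'\,l_is'$, where $\theta,\theta'$ are
independent Grassmann numbers and $s,s'\in S$. The coefficient of
$\theta\theta'$ gives
\begin{equation}\label{closure}
l_iM^i(k_jA^js,\,s')=k_iM^i(l_jA^js',\,s).
\end{equation}

Let $S'=\{s\in S:\Gamma(\zeta,s)\in W\}$, where $\Gamma(\zeta,s)$ is the vector
with components $\Gamma^m(\zeta,s)$. This subspace has codimension at most
$D-p-1$. Since $\zeta$ depends on the $\Pi_i$ only through their span,
$y^m\zeta^j_m=0$ for $y\in W$. Hence $A^js=v^js$ for $s\in S'$.

Take $k_i=g(w,\partial_iX)$, so that $k_iv^i=0$, and choose $l$ with
$l_iv^i=1$. For $s,s'\in S'$, equation (\ref{closure}) becomes
$k_iM^i(s',s)=0$. Now (R) gives (c).
\end{proof}

The bound is attained by all eight branes with $p\geq2$ in the scan of
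\cite{scan}. They have $\dim S=4(D-p-1)$, and $M_W(w)$ has half this rank for
spacelike $w$.

The bound also restricts $\Gamma$ itself. Let $p\ge2$, and suppose that
nondegenerate $\kappa$-symmetries exist at $W$ and at the oppositely oriented
plane $\bar W$. Some $w\ne0$ in $W$ is orthogonal to both squares. By
(\ref{MW}), $M_W(w)+M_{\bar W}(w)=-2\Gamma(w^\flat)$, so
$\rank\Gamma(w^\flat)\le4(D-p-1)$.

\subsection{Infinite-component spinors: Wess--Zumino terms}

We use only the following property of a world spinor. The space $S$ is an
$sl(D,R)$ module on which a spatial rotation generator $J$ integrates to a
one-parameter group with $e^{2\pi J}=-1$. Neither irreducibility nor unitarity
is required. The form $\Gamma$ is a \emph{vector operator} if
\begin{equation}\label{cov}
\Gamma(u)(Ts,t)+\Gamma(u)(s,Tt)=\Gamma(u\circ T)(s,t)
\end{equation}
for all $T\in sl(D,R)$. In a \emph{world-spinor superspace}, $\Gamma$ is a
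constant nonzero vector operator in suitable local frames of $V$ and $S$, such
as the pseudo-frames of \cite{source}.

We say that $\Gamma$ has \emph{infinite rank} if $\Gamma(u)$ has infinite rank
for every covector $u\neq0$.

\begin{lemma}
A nonzero vector operator on a world spinor has infinite rank. If (\ref{cov})
holds only for the Lorentz algebra, then either $\Gamma$ has infinite rank or
it factors through a finite-dimensional quotient of $S$.
\end{lemma}

\begin{proof}
The covectors $u$ for which $\Gamma(u)$ has finite rank form a subspace. By
(\ref{cov}), $\Gamma(u\circ T)$ vanishes on
$\ker\Gamma(u)\times\ker\Gamma(u)$, so by (R) this subspace is invariant. Both
algebras act irreducibly on $V^*$, so the subspace is zero or all of $V^*$.

In the second case, $K=\bigcap_m\ker\Gamma^m$ is a closed invariant subspace of
finite codimension, and $\Gamma$ factors through $S/K$. A finite-dimensional
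$sl(D,R)$ module integrates, after complexification, to the simply connected
group $SL(D,C)$, where $e^{2\pi J}=1$. For a world spinor this forces $S/K=0$,
that is, $\Gamma=0$.
\end{proof}

\begin{lemma}
If $\Gamma$ has infinite rank, there are $f_1,\dots,f_D\in S$ such that
$\Gamma(f_a,f_b)=0$ for $a\ne b$ and the vectors $\Gamma(f_a,f_a)$ form a basis
of $V$.
\end{lemma}

\begin{proof}
Suppose that $f_1,\dots,f_r$ have been chosen, with $0\le r<D$. Take $u\neq0$
annihilating the vectors $\Gamma(f_a,f_a)$, $a\le r$. The subspace
$\{s:\Gamma(f_a,s)=0\text{ for }a\le r\}$ has finite codimension. By (R) and
polarization, it contains a vector $f_{r+1}$ with
$\Gamma(u)(f_{r+1},f_{r+1})\neq0$.
\end{proof}

Let $\mathcal J$ be the ideal of forms generated by the $\Pi^m$. A
$(p+2)$-form lies in $\mathcal J^p$ exactly when it has at most two odd legs.
This is the standard constraint on the field strength of a Green--Schwarz
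Wess--Zumino term \cite{GS}.

\begin{theorem}
Consider a world-spinor superspace, with any metric.
\begin{itemize}
\item[(a)] A closed form in $\mathcal J^q$, $q\geq1$, is locally the
differential of a form in $\mathcal J^{q+1}$.
\item[(b)] A closed $(p+2)$-form $H\in\mathcal J^p$ is the differential of a
unique, globally defined form
\begin{equation}\label{b}
\frac1{(p+1)!}\,b_{m_0\dots m_p}(x,\Theta)\,\Pi^{m_0}\cdots\Pi^{m_p}.
\end{equation}
\item[(c)] In flat superspace, a closed supertranslation-invariant form is the
differential of an invariant form plus a polynomial in $d\Theta$ alone.
\end{itemize}
\end{theorem}

\begin{proof}
Work in frames in which $\Gamma$ is constant, with the basis of $V$ given by
Lemma~2. Expand all forms in $\Pi^a$ and $\lambda=d\Theta$. By (\ref{Pi}),
\[
d\Pi^a=T^a(\lambda,\lambda)\ \bmod\mathcal J,\qquad T^a=\Gamma^a+O(\Theta^2).
\]
Thus $d$ induces a map
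$\mathcal J^q/\mathcal J^{q+1}\to\mathcal J^{q-1}/\mathcal J^q$. It is given by
\[
t=T^a(\lambda,\lambda)\,\frac{\partial}{\partial\Pi^a},\qquad t^2=0 .
\]
We claim that every $t$-closed element of degree $q\geq1$ in $\Pi$ is
$t$-exact.

Write $\lambda=\sum_ay_af_a+\lambda'$, with $y_a=\Gamma^a(f_a,\lambda)$ (no
sum). Then $T^a(\lambda,\lambda)$ equals $y_a^2$ plus terms of positive degree
in $(\Theta,\lambda')$. The leading part of $t$ is therefore
$t_0=\sum_ay_a^2\,\partial/\partial\Pi^a$.

On polynomials in $y$ and $\Pi$, the operator $t_0$ is the differential of the
tensor product of the $D$ complexes $R[y_a]\,\Pi^a\to R[y_a]$. Each of these
maps is multiplication by $y_a^2$ and is injective. By the K\"unneth formula,
$t_0$ has no homology in positive $\Pi$-degree. Hence there is a linear map
$\sigma$ with $t_0\sigma\omega=\omega$ for every $t_0$-closed $\omega$ of
positive $\Pi$-degree. It raises the $\Pi$-degree by one and lowers the
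$y$-degree by two. We let it act on general forms, leaving the coefficient
functions of $(x,\Theta,\lambda')$ untouched.

Let $t\omega=0$, and let $\omega_0$ be the part of $\omega$ of lowest degree in
$(\Theta,\lambda')$. Then $t_0\omega_0=0$, so $\omega-t\sigma\omega_0$ is
$t$-closed and starts in a higher degree. Iteration gives a primitive of
$\omega$ as a formal series in $\Theta$. This proves the claim.

If $H\in\mathcal J^q$ is closed, the claim gives $b_1\in\mathcal J^{q+1}$ with
$H-db_1\in\mathcal J^{q+1}$. We repeat this step. The process stops because
$\mathcal J^{D+1}=0$, which proves (a).

A $(p+1)$-form in $\mathcal J^{p+1}$ has the shape (\ref{b}). If it is closed,
then by (a) it is the differential of a $p$-form in $\mathcal J^{p+2}$, and so
it vanishes. The local primitives of $H$ are therefore unique and agree on
overlaps, which proves (b).

In flat superspace the invariant forms are those with constant coefficients in
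$\Pi$ and $\lambda$. On them $d=t$, and the construction above preserves
constancy of the coefficients. This proves (c).
\end{proof}

By (b), the only available coupling is that of the bosonic brane, with $dX$
replaced by $\Pi$. By (c), the cohomology whose classes define the brane scan
\cite{scan} vanishes in every positive $\Pi$-degree. No choice of $p\ge1$, of $D$
or of the spinorial representation produces a nontrivial class with even legs.

\subsection{Infinite-component spinors: $\kappa$-symmetry}

Consider the identity
\begin{equation}\label{Fierz}
\Gamma^m(s,s)\,C_{mm_2\dots m_p}(s,s)=0\qquad\text{for all }s\in S .
\end{equation}
It says that $C$ is $t$-closed at $\Theta=0$. It follows from $dH=0$ whenever
$H$ has at most two odd legs. It also holds for every invariant $H$ in flat
superspace, where components of different $\Pi$-degree are separately closed.
In particular, it holds for $B=0$.

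\begin{theorem}
Let $\Gamma$ have infinite rank, as it does in every world-spinor superspace.
Suppose that either $p\geq2$, with $B$ arbitrary, or (\ref{Fierz}) holds. Then
every $\kappa$-symmetry of the action (\ref{action}) is degenerate everywhere.
\end{theorem}

\begin{proof}
Fix $x$ and set $\Theta=0$.

\emph{First case: (\ref{Fierz}) holds.} Apply the claim in the proof of
Theorem~2 to the constant form $\Gamma$ at the point $x$; it uses only Lemma~2.
It gives a $(p+1)$-form $b$ on $V$ with
$C_{m_1\dots m_p}=\Gamma^mb_{mm_1\dots m_p}$. By (\ref{M}), $M^i=\Gamma(P^i)$
for covectors $P^i$ that satisfy
\begin{equation}\label{P}
P^i(\partial_jX)=\delta^i_j\,\sqrt{-h}\,\big(b(W)-1\big).
\end{equation}
Here $b(W)$ is the value of $b$ on an oriented orthonormal basis of $W$.
Theorem~1(a,b) now gives
\[
0=M^i(\zeta,\zeta)=P^i(v)=\sqrt{-h}\,\big(b(W)-1\big)\,v^i .
\]

The equation $b(W)=1$ cannot hold on an open set of planes. If it did, the
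polynomial identity $b(y_0,\dots,y_p)^2=-\det g(y_a,y_b)$ would hold for all
vectors $y_a$. It fails for a basis of a spacelike plane, and such planes exist
because $p+1\le D-1$. So $v=0$ on a dense set, and hence everywhere.

\emph{Second case: $p\ge2$.} Suppose that $v\neq0$ on a nonempty open set
$\mathcal U$ of planes. The map $w\mapsto\Gamma(w^\flat)$ embeds $V$ into the
space of symmetric forms modulo those of finite rank. Choose a linear left
inverse of this embedding and compose it with $C$. This gives a linear map
$\beta:\Lambda^pV\to V$ that does not depend on $W$. By (\ref{MW}) and
Theorem~1(c),
\begin{equation}\label{beta}
w=\beta(*w)\qquad\text{for }W\in\mathcal U,\quad w\in W,\quad g(w,v)=0 .
\end{equation}

Let $\mathcal N$ be the set of such pairs $(W,w)$ with $g(w,w)=1$. The subspace
$W\cap v^\perp$ has dimension $p\ge2$, so it contains spacelike vectors. Hence
$\mathcal N$ is a nonempty manifold of dimension $(p+1)(D-p-1)+p-1$.

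Map $(W,w)$ to $Y=*w$, the unit $p$-vector of the timelike plane
$W\cap w^\perp$. The manifold of unit simple timelike $p$-vectors has dimension
$p(D-p)=\dim\mathcal N-(D-p-2)$. By (\ref{beta}), the pair is recovered
smoothly from $Y$: we have $w=\beta(Y)$, and $W$ is the oriented plane of
$\beta(Y)\wedge Y$. The map is therefore an immersion. This forces $D=p+2$, and
the image of the map is then open.

On the image, $\beta(Y)$ is a unit spacelike vector orthogonal to $Y$. So, with
$Y=y_1\wedge\dots\wedge y_p$, the equations
\begin{equation}\label{poly}
g\big(\beta(Y),y_1\big)=0,\qquad
g\big(\beta(Y),\beta(Y)\big)=-\det g(y_a,y_b)
\end{equation}
hold on an open set of $p$-tuples. Being polynomial, they hold identically.

The first equation says that $g(\beta(y_1\wedge\dots\wedge y_p),y_0)$ is an
alternating $(p+1)$-form. In dimension $p+2$, such a form is annihilated by
contraction with some vector $z\ne0$. Hence $\beta(Y)=0$ for every $p$-plane
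containing $z$. Since $p\geq2$, one of these planes is timelike. This
contradicts the second equation in (\ref{poly}).
\end{proof}

Sums of $\kappa$-symmetries are again $\kappa$-symmetries, so
$\Gamma(\zeta,\zeta')=0$ at $\Theta=0$ for any two of them. The translation term
in (\ref{cX}), which is the source of world volume supersymmetry, is always
absent. This is so in flat space as well as in curved space.

Weakening the covariance of $\Gamma$ does not help. Suppose that $\Gamma$ is
only Lorentz covariant, with the same alternative on $p$ and $B$ as in
Theorem~3. By Lemma~1, a nondegenerate $\kappa$-symmetry forces $\Gamma$ to
involve only finitely many components of $\Theta$.

For one natural vector operator even degenerate symmetries are absent. The
operators of \cite{vector} come from the embedding
$sl(D,R)\subset sl(D+1,R)$. In the unitary version of this construction, $S$
consists of the smooth vectors of a unitary spinorial representation of
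$\overline{SL}(D+1,R)$, and
$\Gamma(u)(s,t)=\operatorname{Re}\langle s,iN_ut\rangle$. For $u\ne0$, the
operator $N_u$ generates a closed noncompact unipotent subgroup.

The Howe--Moore theorem \cite{HM} applies to a connected noncompact simple Lie
group with finite centre. It states that the matrix coefficients of a unitary
representation without invariant vectors vanish at infinity. Thus $N_us=0$
implies $s=0$, and $\Gamma(u)$ has no kernel. If (\ref{Fierz}) holds, then
Theorem~1(a) and (\ref{P}) give $\zeta=0$ at $\Theta=0$.

For $p=1$, the condition (\ref{Fierz}) cannot simply be omitted from Theorem~3.
Take flat space with $D=3,4,6$ or $10$, a minimal Lorentz spinor $\vartheta$,
and a world spinor $\Theta'$ with a nonzero vector operator $\Gamma'$. Put
$a^m=\gamma^m(\vartheta,d\vartheta)$, $a'^m=\Gamma'^m(\Theta',d\Theta')$ and
\[
\Pi^m=dx^m+a^m+a'^m,\qquad B=(a-a')_m\,dx^m+a_m\,a'^m .
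\]
The usual Fierz identity $da_m\,a^m=0$ gives
$H=(da-da')_m\Pi^m+da'_m\,a'^m$. Under $\delta\vartheta$ with
$\iota_\delta\Pi=0$, both terms of (\ref{action}) vary as they do for the $N=1$
superstring. Its $\kappa$-symmetry therefore survives, although the total
$\Gamma$ has infinite rank. The world spinor is only a spectator in this
example, and the symmetry shifts the finite-component spinor.

\subsection{Generic curving with a degenerate $\kappa$-symmetry}

Theorem~3 leaves room for degenerate symmetries. We now show that they occur,
for all $p$ and $D$ in our range and in every metric.

Let $U$ and $U'$ be spinorial representations of $\overline{SL}(D,R)$ with a
nondegenerate invariant real pairing $\langle\cdot,\cdot\rangle$. For example,
both may be the smooth vectors of a unitary spinorial representation, paired by
the real part of the scalar product. Let the dilations act trivially on them.
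On an oriented manifold with a spin structure, the frame bundle lifts to
$\overline{GL}{}^+(D,R)$. So $U$ and $U'$ define bundles, on which the
Levi-Civita connection $\nabla$ acts.

Take odd coordinates $\Theta=(\chi,\psi^m)$ in $S=U\oplus(U'\otimes V)$, and set
\begin{equation}\label{model}
I=-\int d^{p+1}\xi\,\sqrt{-\det\big(g_{mn}\Pi^m_i\Pi^n_j\big)},\qquad
\Pi^m_i=\partial_iX^m+\langle\psi^m,\nabla_i\chi\rangle .
\end{equation}
The connection is included because world spinors transform with the
$X$-dependent Jacobian, so that their ordinary derivatives are not covariant.
After the shift of $x$ described in Section~2, this is a world-spinor superspace
with
\begin{equation}\label{Gmodel}
\Gamma^m\big((\chi,\psi),(\chi',\psi')\big)=
\tfrac12\big(\langle\psi^m,\chi'\rangle+\langle\psi'^m,\chi\rangle\big).
\end{equation}

\begin{theorem}
For every Lorentzian metric, the action (\ref{model}) is generally covariant and
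is invariant under
\begin{equation}\label{deg}
\delta X^m=0,\qquad\delta\chi=0,\qquad\delta\psi^m=\kappa(\xi)\,\phi_\perp^m .
\end{equation}
Here $\phi$ is any section with values in $U'\otimes V$, and $\perp$ projects its
vector index orthogonally to $W$. At $\Theta=0$, these transformations give all
possible $\kappa$-symmetry directions. In Minkowski space the action also has
rigid supersymmetries, one for each element of $S$, which close on translations.
\end{theorem}

\begin{proof}
Both terms of $\Pi_i$ are target space vectors, so the action is generally
covariant.

Under (\ref{deg}) we have $\iota_\delta\Pi=0$ and, exactly,
$\delta\Pi^m_i=\kappa\langle\phi^m_\perp,\nabla_i\chi\rangle$. This vector is
orthogonal to every $\Pi_j$, and $g_{mn}(X)$ does not vary. Hence
$\delta h_{ij}=0$, to all orders in $\Theta$.

By Theorem~1(a) with $C=0$, any $\kappa$-symmetry direction lies in the kernel
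of $\Gamma(w^\flat)$ for all $w\in W$. By (\ref{Gmodel}), this means that its
$\chi$ component and its tangential $\psi$ components vanish.

In Minkowski space, take constant anticommuting parameters $(\chi_0,\psi^m_0)$
and put
\[
\delta\chi=\chi_0,\qquad\delta\psi^m=\psi_0^m,\qquad
\delta X^m=-\langle\psi_0^m,\chi\rangle .
\]
Then $\delta\Pi^m_i=0$. The commutator of two such transformations is the
translation by
$\langle\psi^m_{0},\chi_0'\rangle-\langle\psi'^m_0,\chi_0\rangle$.
\end{proof}

The symmetry (\ref{deg}) removes $D-p-1$ of the $D+1$ world spinors
$(\chi,\psi^m)$. Its square vanishes by (\ref{Gmodel}), as Theorem~3 requires.
Hence ``degenerate'' in that theorem cannot be replaced by ``zero''. The model
is not a Green--Schwarz superbrane, and its form $\Gamma^0$ is indefinite.

These results concern actions of the form (\ref{action}) and symmetries of the
form (\ref{kappa}); branes with world volume gauge fields are not treated.
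Within this class, world spinors provide general covariance, flat space
supersymmetry, and a local fermionic symmetry in every metric. Under the
hypotheses of Theorem~3, they cannot provide the $\kappa$-symmetry of a
Green--Schwarz brane in any metric.

\begin{thebibliography}{99}
\bibitem{GS} M.B. Green and J.H. Schwarz, Phys. Lett. B 136 (1984) 367;
E. Bergshoeff, E. Sezgin and P.K. Townsend, Phys. Lett. B 189 (1987) 75.

\bibitem{scan} A. Ach\'ucarro, J.M. Evans, P.K. Townsend and D.L. Wiltshire,
Phys. Lett. B 198 (1987) 441; J.A. de Azc\'arraga and P.K. Townsend,
Phys. Rev. Lett. 62 (1989) 2579.

\bibitem{OW} B.A. Ovrut and D. Waldram, \emph{Membranes and three-form
supergravity}, hep-th/9704045.

\bibitem{onshell} P.S. Howe, \emph{Weyl superspace}, Phys. Lett. B 415 (1997)
149; L. Wulff and A.A. Tseytlin, \emph{Kappa-symmetry of superstring sigma model
and generalized 10d supergravity equations}, arXiv:1605.04884.

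\bibitem{NS} Y. Ne'eman and Dj. \v{S}ija\v{c}ki, Phys. Lett. B 174 (1986) 165;
Phys. Lett. B 206 (1988) 458.

\bibitem{NS2} Y. Ne'eman and Dj. \v{S}ija\v{c}ki, Int. J. Mod. Phys. A 2 (1987)
1655.

\bibitem{vector} I. Kirsch and Dj. \v{S}ija\v{c}ki, Class. Quant. Grav. 19
(2002) 3157; Dj. \v{S}ija\v{c}ki, Class. Quant. Grav. 21 (2004) 4575;
\emph{Superbranes and generic curved spacetime}, hep-th/0505126.

\bibitem{source} Dj. \v{S}ija\v{c}ki, \emph{Superbranes and generic target space
curving}, hep-th/0609025.

\bibitem{GSS} G. Giotopoulos, H. Sati and U. Schreiber, \emph{The ultimate brane
scan}, arXiv:2612.42312.

\bibitem{Nishino} H. Nishino, \emph{Non-linear realization of
$\aleph_0$-extended supersymmetry}, hep-th/0002029.

\bibitem{Duff} M.J. Duff, \emph{Supermembranes}, hep-th/9611203.

\bibitem{BH} L. Bonora, P. Pasti and M. Tonin, Phys. Lett. B 188 (1987) 335;
N. Berkovits and P.S. Howe, \emph{The cohomology of superspace, pure spinors and
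invariant integrals}, arXiv:0803.3024.

\bibitem{ESW} R. Eager, I. Saberi and J. Walcher, \emph{Nilpotence varieties},
arXiv:1807.03766.

\bibitem{strength} T. Ananyan and M. Hochster, J. Amer. Math. Soc. 33 (2020)
291; D. Erman, S.V Sam and A. Snowden, \emph{Big polynomial rings and Stillman's
conjecture}, arXiv:1801.09852.

\bibitem{HM} R.E. Howe and C.C. Moore, J. Funct. Anal. 32 (1979) 72.
\end{thebibliography}

\end{document}
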